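\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{SOS partition function and elliptic projections\\ without the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Pakuliak, Rubtsov and Silantyev identifies three objects: the partition function of the elliptic SOS model with domain wall boundary conditions, an explicit sum over permutations, and the kernel of the projection of a product of elliptic currents. We give a short proof of the whole theorem. The lattice sum is evaluated one vertex at a time from the three-term identity for theta functions, with no Yang--Baxter equation and no recursion in the size of the lattice. The kernel of the projection is recognized as a Cauchy kernel, with no commutation of half-currents.
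\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem that concludes Silantyev's thesis \cite[Section~4.5 and Appendix~D]{S}, obtained jointly with Pakuliak and Rubtsov \cite{PRS}. It expresses the partition function of the Solid-On-Solid (SOS) model with domain wall boundary conditions (DWBC) both as a sum over permutations and as the Hopf pairing of a projected product of currents. The other parts of the thesis, on the Toda chain and on the comparison of two elliptic algebras, are separate and are not discussed here.

For the 6-vertex model, Korepin \cite{Kor} characterized the partition function by its symmetry, its degree and a recursion, and Izergin \cite{I} solved these conditions. Khoroshkin and Pakuliak \cite{KhP} found the same function in the projections of currents of $U_q(\widehat{\mathfrak{sl}}_2)$. The proof in \cite{PRS,S} extends both arguments. On the lattice side it deduces symmetry from the dynamical Yang--Baxter equation, finds the quasi-periods, derives a recursion by freezing a row and a column, and interpolates. On the algebraic side it commutes half-currents, solves a linear system by elliptic interpolation, and applies an $n$-term addition formula.

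The sum over permutations was found independently by Rosengren \cite[Theorem~4.1]{R}, whose proof of the lattice half is the shortest we know. It has the same four steps, the symmetry being quoted from Baxter. The recursive method of \cite{YZ}, the functional equations of \cite{G,L} and the algebraic Bethe ansatz of \cite{FV,Bor} also start from the Yang--Baxter equation. For the algebraic half we know only the original proof.

Our proof of the lattice half has two steps: a local relation, linear in the Boltzmann weights, is applied once at each vertex, and then one substitution is made. Nothing has to be known about the partition function in advance. The only theta identities needed are three instances of the three-term identity, each checked at two points. For the algebraic half we list three properties of the projection that are immediate from its definition, show that they determine it, and verify them for the explicit kernel by taking residues.

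Several ingredients are borrowed. The functions $\Psi$ below are the elliptic weight functions of \cite{TV,FTV}. Their exchange relation (Proposition~\ref{exch}) and their triangularity are known; see \cite{FTV} and \cite[Section~3]{FRV}, where the exchange relation is used to construct the $R$-matrix. The passage to words of length $2n$ is modelled on the link between Billey's formula and pipe dreams in Schubert calculus \cite{Bil,KZ}, and is close in spirit to Baxter's perimeter Bethe ansatz \cite{Bax}. Lemma~\ref{pair} is the usual shuffle formula for the pairing \cite{E,PRS}, and the kernel \eqref{C} is that of \cite{PRS}. Lemma~\ref{uniq} is akin to the argument by which Enriquez and Felder prove their half-current relations \cite[Section~1.4]{EF}. What we contribute is the shorter route through these ingredients, all of which are proved below. From the literature we take only the definitions of the objects named in the theorem.

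Section~\ref{sos} evaluates the partition function. Section~\ref{proj} computes the projection and ends with the full statement, Theorem~\ref{main}. The three-term identity is proved in the Appendix.

\section{Partition function of the SOS model}\label{sos}

\subsection{The model}

Fix $\tau$ with $\operatorname{Im}\tau>0$ and put $\Gamma=\mathbb Z+\tau\mathbb Z$. Let $\theta$ be the odd entire function, with simple zeros exactly on $\Gamma$, such that
\[
\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-e^{-2\pi iz-\pi i\tau}\theta(z),\qquad\theta'(0)=1 .
\]
Denote by $\Theta_n(s)$ the space of entire functions $\phi$ with
\[
\phi(z+1)=(-1)^n\phi(z),\qquad \phi(z+\tau)=(-1)^ne^{2\pi i(s-nz)-\pi in\tau}\phi(z).
\]
These are the elliptic polynomials of degree $n$. The space contains $\theta(z-a_1)\cdots\theta(z-a_n)$ whenever $a_1+\dots+a_n=s$. All identities in this section are between meromorphic functions, so the parameters may be taken generic.

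The lattice has $n$ columns with parameters $u_1,\dots,u_n$ from right to left, and $n$ rows with parameters $v_1,\dots,v_n$ from bottom to top. Its $(n+1)^2$ faces carry heights, and adjacent heights differ by $\pm1$. The upper left face has height $\lambda/\hbar$. The \emph{sign} of an edge is the increment of the height when the edge is crossed rightwards or downwards.

Let $\alpha,\beta,\gamma,\delta$ be the signs of the top, right, bottom and left edges at the vertex $(i,j)$, so that $\alpha+\beta=\gamma+\delta$. The weight of this vertex is $R(x;\mu)^{\alpha\beta}_{\gamma\delta}$, where $x=u_i-v_j$, the face to its upper left has height $\mu/\hbar$, and
\begin{gather*}
R^{++}_{++}=R^{--}_{--}=a=\theta(x+\hbar),\\
R^{+-}_{+-}=b=\frac{\theta(x)\theta(\mu+\hbar)}{\theta(\mu)},\qquad
R^{-+}_{-+}=\bar b=\frac{\theta(x)\theta(\mu-\hbar)}{\theta(\mu)},\\
R^{-+}_{+-}=c=\frac{\theta(x+\mu)\theta(\hbar)}{\theta(\mu)},\qquad
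R^{+-}_{-+}=\bar c=\frac{\theta(x-\mu)\theta(\hbar)}{\theta(-\mu)}.
\end{gather*}
The DWBC put $+$ on the top and left boundary edges and $-$ on the right and bottom ones. The partition function $Z_n(u;v;\lambda)$ is the sum, over all such configurations, of the product of the $n^2$ weights.

Write $\Sym_v g(v)=\sum_{\sigma}g(v^\sigma)$, where $\sigma$ runs over all permutations and $v^\sigma=(v_{\sigma(1)},\dots,v_{\sigma(n)})$. Put
\[
\lambda_m=\lambda+(m-1)\hbar,\qquad \zeta(v)=\prod_{k>m}\frac{\theta(v_k-v_m-\hbar)}{\theta(v_k-v_m)} .
\]
The sum over permutations in question is
\begin{equation}\label{S}
S_n(u;v;\lambda)=\Sym_v\bigg[\zeta(v)\prod_{k<m}\theta(u_k-v_m)\prod_{k>m}\theta(u_k-v_m+\hbar)
\prod_{m=1}^n\frac{\theta(u_m-v_m-\lambda_m)\theta(\hbar)}{\theta(-\lambda_m)}\bigg].
\end{equation}
It takes the form printed in \cite{PRS,S} on substituting
\begin{equation}\label{inv}
\zeta(v^\sigma)=\zeta(v)\prod_{\substack{m<k\\ \sigma(m)>\sigma(k)}}
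\frac{\theta(v_{\sigma(m)}-v_{\sigma(k)}+\hbar)}{\theta(v_{\sigma(m)}-v_{\sigma(k)}-\hbar)},
\end{equation}
which holds pair by pair because $\theta$ is odd.

\subsection{Weight functions and a single vertex}

Consider a word $w=z_1^{\epsilon_1}\cdots z_N^{\epsilon_N}$ whose letters are variables marked with signs. Suppose that it has exactly $n$ plus signs, at positions $p_1<\dots<p_n$. The \emph{level} of position $p$ is $\mu_p=\lambda+\hbar(\epsilon_1+\dots+\epsilon_{p-1})$. Attach an auxiliary variable $t_m$ to position $p_m$ and set
\begin{equation}\label{Psi}
\Psi(w)=\Sym_t\bigg[\zeta(t)\prod_{m=1}^n\Big(\theta(z_{p_m}-t_m-\mu_{p_m})\prod_{k<p_m}\theta(z_k-t_m)\prod_{k>p_m}\theta(z_k-t_m+\hbar)\Big)\bigg].
\end{equation}
In particular,
\begin{equation}\label{PsiS}
\theta(\hbar)^n\,\Psi(u_1^+\cdots u_n^+)\big|_{t=v}=S_n(u;v;\lambda)\prod_{m=1}^n\theta(-\lambda_m).
\end{equation}

\begin{prop}\label{exch}
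Let $u^\alpha v^\beta$ be two adjacent letters of a word, the first of level $\mu$. Then
\begin{equation}\label{ex}
\theta(u-v+\hbar)\,\Psi(\cdots u^\alpha v^\beta\cdots)
=\sum_{\gamma+\delta=\alpha+\beta}R(u-v;\mu)^{\alpha\beta}_{\gamma\delta}\,\Psi(\cdots v^\delta u^\gamma\cdots).
\end{equation}
\end{prop}

\begin{proof}
The other positions have the same levels in all these words. A variable attached to one of them meets $u$ and $v$ in a factor symmetric in $u,v$. Hence, under $\Sym_t$, the terms of \eqref{ex} share a common factor. What remains of $\Psi$ is $\psi^{\alpha\beta}(u,v)$ on the left and $\psi^{\delta\gamma}(v,u)$ on the right, where $\psi^{--}=1$ and
\begin{align*}
\psi^{+-}(u,v)&=\theta(u-t-\mu)\,\theta(v-t+\hbar),\\
\psi^{-+}(u,v)&=\theta(u-t)\,\theta(v-t-\mu+\hbar),\\
\psi^{++}(u,v)&=\theta(u-t-\mu)\,\theta(v-t+\hbar)\,\theta(u-t')\,\theta(v-t'-\mu-\hbar).
\end{align*}
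Here $t$, or $t$ and $t'$, are the variables attached to the two positions. The case $\alpha=\beta=-$ is now clear. In the other cases we use Lemma~\ref{two}: an identity in $\Theta_2(s)$ need only be checked at two generic points.

For $\alpha\ne\beta$ we claim that
\begin{align*}
a\,\psi^{+-}(u,v)&=\bar c\,\psi^{+-}(v,u)+b\,\psi^{-+}(v,u),\\
a\,\psi^{-+}(u,v)&=\bar b\,\psi^{+-}(v,u)+c\,\psi^{-+}(v,u).
\end{align*}
As functions of $t$, all terms lie in $\Theta_2(u+v+\hbar-\mu)$. Both identities are read off from the table of values
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 &\psi^{+-}(u,v)&\psi^{-+}(u,v)&\psi^{+-}(v,u)&\psi^{-+}(v,u)\\ \hline
t=v&\theta(-\mu)\,\bar c&\theta(-\mu)\,\bar b&\theta(-\mu)\,a&0\\
t=u+\hbar&\theta(\mu)\,b&\theta(\mu)\,c&0&\theta(\mu)\,a
\end{array}
\]

For $\alpha=\beta=+$ we have
\[
\psi^{++}(u,v)-\psi^{++}(v,u)=\theta(t'-t+\hbar)\,\theta(\mu+\hbar)\,\theta(v-u)\,\theta(u+v-t-t'-\mu),
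\]
since both sides lie in $\Theta_2(t+t'+\mu)$ as functions of $u$ and agree at $u=v$ and at $u=t'$. The common factor is $\theta(t'-t-\hbar)/\theta(t'-t)$ times a function symmetric in $t,t'$. Its product with the right-hand side is antisymmetric in $t,t'$, so $\Sym_t$ annihilates it.
\end{proof}

By the last case, $\Psi(u_1^+\cdots u_n^+)$, and with it $S_n$, is symmetric in $u_1,\dots,u_n$.

\subsection{Evaluation of the partition function}

\begin{prop}\label{ZS}
$Z_n(u;v;\lambda)=S_n(u;v;\lambda)$.
\end{prop}

\begin{proof}
Consider a path through the faces, from the upper left one to the lower right one, with steps rightwards or downwards. Record a crossing of column $i$ by $u_i$ and a crossing of row $j$ by $v_j$, marked with the sign of the edge crossed. In the resulting word, the level of a letter is $\hbar$ times the height of the face where that step begins.

Pushing the path across the vertex $(i,j)$ replaces $u_i^\alpha v_j^\beta$ by $v_j^\delta u_i^\gamma$, and \eqref{ex} sums over the two new signs with exactly the weight of that vertex. Start with the path along the top and right boundaries and push it across all $n^2$ vertices, row by row from the top. With $A=\prod_{i,j}\theta(u_i-v_j+\hbar)$ we obtain
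\begin{equation}\label{sweep}
A\,\Psi(u_n^+\cdots u_1^+\,v_n^-\cdots v_1^-)=\sum_{\gamma,\delta}Z_{\gamma\delta}\,
\Psi(v_n^{\delta_n}\cdots v_1^{\delta_1}\,u_n^{\gamma_n}\cdots u_1^{\gamma_1}).
\end{equation}
Here $Z_{\gamma\delta}$ is the partition function with the domain wall signs on the top and right, the signs $\gamma_i$ on the bottom and the signs $\delta_j$ on the left.

Now put $t=v$, and let $B=\prod_{j\ne k}\theta(v_j-v_k+\hbar)\prod_m\theta(-\lambda_m)$. On the left of \eqref{sweep} the last $n$ letters contribute only the factor $\prod_{j,k}\theta(v_j-v_k+\hbar)$. By \eqref{PsiS} and the symmetry in $u$, the left-hand side is $AB\,S_n$.

On the right the first $n$ letters $z_1,\dots,z_n$ are $v_n,\dots,v_1$, so a term of \eqref{Psi} has $t_m=z_{\sigma(m)}$ for some permutation $\sigma$. The factors $\theta(z_k-t_m)$ make it vanish unless $\sigma(m)\ge p_m$ for all $m$. Since $p_m\ge m$, this forces $\sigma(m)=p_m=m$. Thus one term of one word survives. That word has all $\delta_j=+$ and all $\gamma_i=-$, so its coefficient is $Z_n$. The surviving term is
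\[
A\prod_{m=1}^n\theta(-\lambda_m)\prod_{n\ge k>m\ge1}\frac{\theta(z_k-z_m-\hbar)}{\theta(z_k-z_m)}\,\theta(z_m-z_k)\,\theta(z_k-z_m+\hbar)=AB .
\]
Hence $AB\,S_n=AB\,Z_n$.
\end{proof}

\section{Projections of elliptic currents}\label{proj}

\subsection{Currents and the Hopf pairing}

We work in the elliptic current algebra of \cite{EF}, with the conventions of \cite[Sections~4.3 and~4.4]{S}. Now $\hbar$ is a formal parameter and $\lambda\notin\Gamma$. Meromorphic functions are expanded first in $\hbar$ and then in the region
\begin{equation}\label{reg}
|u_n|\gg\dots\gg|u_1|\gg|v_1|\gg\dots\gg|v_n| .
\end{equation}
The algebra is generated by the modes of currents $e(u)$, $f(u)$, $K^\pm(u)$. The modes of $f$ are $\hat f[s]=\res_u f(u)s(u)$ for $s\in\CC((u))$, and we put $\cO=\CC[[u]]$. Of the defining relations we need only
\begin{equation}\label{ff}
\theta(u-v+\hbar)f(u)f(v)=\theta(u-v-\hbar)f(v)f(u).
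\end{equation}
As usual, the algebra is completed, and $f(u_n)\cdots f(u_1)$ is a distribution, that is, a continuous linear map on the space of test functions $\CC[[u_1,\dots,u_n]][(u_1\cdots u_n)^{-1}]$. The pairing and the projections are continuous and $\CC[[\hbar]]$-linear.

The currents $K^\pm$ are group-like, the counit vanishes on $e$ and $f$, and
\[
\Delta e(v)=e(v)\otimes1+K^-(v)\otimes e(v),\qquad
\Delta^{op}f(u)=f(u)\otimes1+K^+(u)\otimes f(u).
\]
The Hopf pairing obeys $\la xx',y\ra=\la x\otimes x',\Delta y\ra$ and $\la x,yy'\ra=\la\Delta^{op}x,y\otimes y'\ra$, and pairing with $1$ is the counit. On the currents, $\la f,K^-\ra=\la K^+,e\ra=0$ and
\[
\la f(u),e(v)\ra=\hbar^{-1}\delta(u,v),\qquad
\la K^+(u),K^-(v)\ra=\frac{\theta(u-v-\hbar)}{\theta(u-v+\hbar)}\quad(|u|\gg|v|),
\]
where $\res_u\delta(u,v)s(u)=s(v)$. For $x$ of degree $n$ in the modes of $f$, set
\[
\Phi(x)=\hbar^n\zeta(v)\,\la x,e(v_n)\cdots e(v_1)\ra .
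\]

\begin{lem}\label{pair}
$\Phi(\hat f[s_n]\cdots\hat f[s_1])=\Sym_v\big[\zeta(v)\,s_1(v_1)\cdots s_n(v_n)\big]$.
\end{lem}

\begin{proof}
Apply the iterated $\Delta^{op}$ to $f(u_n)\cdots f(u_1)$. Number the tensor factors $n,\dots,1$ from the left, so that factor $j$ is paired with $e(v_j)$. Each $f(u_m)$ goes to some factor $\sigma(m)$ and leaves $K^+(u_m)$ in the factors $j>\sigma(m)$. By the formula for $\Delta e$, a product of currents $f$, $K^+$ pairs with $e(v)$ to zero unless it contains exactly one $f(u)$. In that case the value is $\hbar^{-1}\delta(u,v)$, multiplied by $\la K^+(u'),K^-(v)\ra$ for each $K^+(u')$ to the left of $f(u)$. So $\sigma$ must be a permutation, and it contributes
\[
\hbar^{-n}\prod_m\delta(u_m,v_{\sigma(m)})\prod_{\substack{m<k\\ \sigma(m)>\sigma(k)}}
\frac{\theta(u_k-v_{\sigma(m)}-\hbar)}{\theta(u_k-v_{\sigma(m)}+\hbar)} .
\]
At $u_k=v_{\sigma(k)}$ the last product is $\zeta(v^\sigma)/\zeta(v)$, by \eqref{inv}.
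\end{proof}

\subsection{Three properties of the projection}

The function $G_\mu(u)=\dfrac{\theta(u+\mu)}{\theta(u)\theta(\mu)}$ has a simple pole of residue $1$ at the origin, and
\[
G_\mu(u+1)=G_\mu(u),\qquad G_\mu(u+\tau)=e^{-2\pi i\mu}G_\mu(u).
\]
The negative half-current is $f^-_\mu(u)=\oint_{|v|>|u|}\frac{dv}{2\pi i}\,G_{-\mu}(u-v)f(v)$. Since $G_{-\mu}(u-v)=-G_\mu(v-u)$, its Taylor coefficients are nonzero multiples of $\hat f[G_\mu^{(r)}]$, where $G^{(r)}_\mu$ is the $r$-th derivative, $r\ge0$.

The projections are defined by the Poincar\'e--Birkhoff--Witt decomposition of \cite[Section~1.4]{EF}. An element $x$ of degree $n$ in the modes of $f$ is uniquely a sum $x_0+\dots+x_n$, with $x_m$ in the closed span of the products
\[
\hat f[G^{(r_1)}_{\mu}]\,\hat f[G^{(r_2)}_{\mu-2\hbar}]\cdots\hat f[G^{(r_m)}_{\mu-2(m-1)\hbar}]\;
\hat f[s_{m+1}]\cdots\hat f[s_n],\qquad s_i\in\cO,
\]
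and by definition $P^+_{\mu-2(n-1)\hbar}(x)=x_0$. We take $\mu=\lambda_n$ and write $P=P^+_{\lambda-(n-1)\hbar}$. Thus $P$ fixes the products of modes with all $s_i\in\cO$. It kills $\hat f[G^{(r)}_{\lambda_n}]\,y$ for every $y$ of degree $n-1$, as one sees by decomposing $y$ with $\mu-2\hbar$ in place of $\mu$.

Consider
\[
F=\Phi\big(P(f(u_n)\cdots f(u_1))\big)
\]
as a distribution in $u$, and write $F[s_1,\dots,s_n]$ for its value on $s_1(u_1)\cdots s_n(u_n)$. Relation \eqref{ff}, the two facts just noted and Lemma~\ref{pair} give:
\begin{itemize}
\item[(a)] $\theta(u_{k+1}-u_k+\hbar)F$ is antisymmetric in $u_k,u_{k+1}$, for $1\le k<n$;
\item[(b)] $F[s_1,\dots,s_n]=0$ if $s_n=G^{(r)}_{\lambda_n}$ for some $r\ge0$;
\item[(c)] $F[s_1,\dots,s_n]=\Sym_v\big[\zeta(v)\,s_1(v_1)\cdots s_n(v_n)\big]$ if all $s_m\in\cO$.
\end{itemize}

\begin{lem}\label{uniq}
Properties {\rm(a)--(c)} determine $F$.
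\end{lem}

\begin{proof}
Suppose that two solutions differ, and let $D\neq0$ be the coefficient of the lowest power of $\hbar$ in their difference. A test function antisymmetric in $u_k,u_{k+1}$ is $\theta(u_{k+1}-u_k)$ times a symmetric one, so $D$ kills it by (a). Hence $D$ is symmetric in $u_1,\dots,u_n$. By (b) and this symmetry, $D[s_1,\dots,s_n]=0$ as soon as any $s_m$ is one of the $G_\lambda^{(r)}$. By (c) it also vanishes when all $s_m\in\cO$. But $G_\lambda^{(r)}$ has a pole of order exactly $r+1$, so these functions together with $\cO$ span $\CC((u))$. Therefore $D=0$, a contradiction.
\end{proof}

\subsection{The kernel of the projection and the partition function}

\begin{prop}\label{FS}
With the right-hand side expanded in the region \eqref{reg},
\begin{equation}\label{F}
F=\frac{S_n(u;v;\lambda)}{\theta(\hbar)^n\prod_{i,j}\theta(u_i-v_j)}\prod_{k>m}\frac{\theta(u_k-u_m)}{\theta(u_k-u_m+\hbar)} .
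\end{equation}
\end{prop}

\begin{proof}
By \eqref{S}, the right-hand side is $\Sym_v[\zeta(v)\,C(u;v)]$, where
\begin{equation}\label{C}
C(u;v)=\prod_{m=1}^nG_{-\lambda_m}(u_m-v_m)\prod_{k>m}E_{km},\qquad
E_{km}=\frac{\theta(u_k-u_m)\,\theta(u_k-v_m+\hbar)}{\theta(u_k-u_m+\hbar)\,\theta(u_k-v_m)} .
\end{equation}
The coefficient of each monomial in $\hbar$ and $v$ has total degree in $u$ bounded below, so this series is a distribution, acting by $\res_{u_n}\cdots\res_{u_1}$. We check (a)--(c) for it.

(a) Since $S_n$ is symmetric in $u$, multiplying the right-hand side of \eqref{F} by $\theta(u_{k+1}-u_k+\hbar)$ gives a function antisymmetric in $u_k,u_{k+1}$. None of its denominators contains both variables. Its expansion therefore does not depend on which of the two is larger, and is antisymmetric as well.

(b) Each $E_{nm}$ is elliptic in $u_n$, and so is $G^{(r)}_{\lambda_n}(u_n)\,G_{-\lambda_n}(u_n-v_n)$. Expand $G^{(r)}_{\lambda_n}(u_n)\,C(u;v)$ in all the variables other than $u_n$. Each coefficient is an elliptic function of $u_n$ with poles only on $\Gamma$, so its residue at the origin is zero.

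(c) In $C$, the factor $G_{-\lambda}(u_1-v_1)$ is $1/(u_1-v_1)$ plus a Taylor series, and all other factors are Taylor series in $u_1$. For $s_1\in\cO$, Cauchy's formula shows that $\res_{u_1}$ deletes this factor and sets $u_1=v_1$ in the rest. Then every $E_{k1}$ becomes $1$. We are left with $s_1(v_1)$ times the kernel \eqref{C} in the remaining variables, with $\lambda+\hbar$ in place of $\lambda$. Repeating this gives $s_1(v_1)\cdots s_n(v_n)$. The same holds with $v^\sigma$ in place of $v$, which proves (c).

The proposition now follows from Lemma~\ref{uniq}.
\end{proof}

We can now state the theorem of \cite{PRS,S} in full. The conditions are numbered as in \cite[Section~4.5]{S}.

\begin{theor}\label{main}
For every $n\ge1$, the expression
\begin{multline}\label{final}
\big(\hbar\,\theta(\hbar)\big)^n\prod_{i,j=1}^n\theta(u_i-v_j)
\prod_{k>m}\frac{\theta(u_k-u_m+\hbar)\,\theta(v_k-v_m-\hbar)}{\theta(u_k-u_m)\,\theta(v_k-v_m)}\\
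\times\big\la P^+_{\lambda-(n-1)\hbar}\big(f(u_n)\cdots f(u_1)\big),\,e(v_n)\cdots e(v_1)\big\ra
\end{multline}
is the expansion of the function $S_n(u;v;\lambda)$ given by \eqref{S}. This function is the partition function $Z_n(u;v;\lambda)$ of the SOS model with DWBC, and it has the following properties:
\begin{itemize}
\item[\rm(I)] in each $u_k$ it belongs to $\Theta_n(\lambda+v_1+\dots+v_n)$;
\item[\rm(IV)] it is symmetric in $v_1,\dots,v_n$;
\item[\rm(V)] for $n\ge2$, with $S_{n-1}$ taken at $(u_1,\dots,u_{n-1};v_1,\dots,v_{n-1};\lambda)$,
\[
S_n\big|_{u_n=v_n-\hbar}=\frac{\theta(\lambda+n\hbar)\,\theta(\hbar)}{\theta(\lambda+(n-1)\hbar)}
\prod_{m=1}^{n-1}\big(\theta(v_n-v_m-\hbar)\,\theta(u_m-v_n)\big)\,S_{n-1};
\]
\item[\rm(VI)] $S_1=\theta(u_1-v_1-\lambda)\,\theta(\hbar)/\theta(-\lambda)$.
\end{itemize}
\end{theor}

\begin{proof}
The first two assertions are Propositions~\ref{FS} and~\ref{ZS}. The listed properties, which were not needed for them, are read off from \eqref{S}. Properties (IV) and (VI) are evident. In the variable $u_k$, the bracket in \eqref{S} is a product of $n$ theta factors with zeros at $v_m$ for $m>k$, at $v_m-\hbar$ for $m<k$, and at $v_k+\lambda_k$. These zeros add up to $\lambda+v_1+\dots+v_n$, which gives (I). At $u_n=v_n-\hbar$ the factors $\theta(u_n-v_{\sigma(m)}+\hbar)$, $m<n$, kill the terms with $\sigma(n)\ne n$. In the other terms they cancel the denominators $\theta(v_n-v_m)$ of $\zeta$, and what remains is (V).
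\end{proof}

\appendix
\section{Elliptic polynomials of degree two}

The following classical lemma is the form in which we use Weierstrass's three-term identity.

\begin{lem}\label{two}
Let $\phi\in\Theta_2(s)$ vanish at points $x$ and $y$ with $x-y\notin\Gamma$ and $x+y-s\notin\Gamma$. Then $\phi=0$.
\end{lem}

\begin{proof}
The function $\phi(z)/\big(\theta(z-x)\,\theta(z+x-s)\big)$ is elliptic and has at most one simple pole modulo $\Gamma$. It is therefore constant, and it vanishes at $z=y$.
\end{proof}

\end{document}
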